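\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\NG}{\operatorname{NG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}{^{\mathrm p}}
\newcommand{\du}{^{\mathrm d}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\allowdisplaybreaks

\begin{document}
\title{\LARGE Learning Generalized Nash Equilibria in Monotone Games\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study games with compact convex action sets and shared convex constraints. In each round a player takes one action and sees only a possibly noisy value of its own cost and of the constraints. We give a distributed algorithm whose played actions converge almost surely to a variational generalized Nash equilibrium in every smooth monotone game that satisfies Slater's condition. No potential function, strict monotonicity, or linearity of the constraints is needed. If the players share one random number, the expected variational gap and constraint violation of the action played in round $t$ are $O(t^{-1/4})$. For strongly monotone games, a variant has mean squared error $O(t^{-1/2})$. Under noisy observations both rates are optimal up to a constant factor. We also prove that the first bound cannot be made uniform in time: no algorithm keeps the gap $O(t^{-0.245})$ in all rounds with probability $0.99$, uniformly over the games.
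\end{abstract}

\section{Introduction}

Agents who share a power grid, a road network, or a communication channel are coupled through capacity constraints as well as through their costs. Often they have no model of either, and observe only the values produced by the joint action they have just played. Learning an equilibrium from such data is called \emph{payoff-based}, or one-point bandit, learning.

Tatarenko and Kamgarpour \cite{TK17} proposed a payoff-based algorithm for games with jointly convex coupling constraints. Their main theorem assumes a strictly convex potential function. It shows that the means of the sampled actions converge almost surely to a generalized Nash equilibrium, and that the actions themselves converge in probability. It gives no rate. As they explain, the obstacle to removing the potential is that the game extended by a dual player is never strictly monotone. Zou and Lygeros \cite{ZL} treated non-potential games with linear constraints, again without a rate. The best rate we know of under coupling constraints is that of \cite{TK25}: a mean squared error $O(t^{-1/4+\delta})$, for any $\delta>0$, in strongly monotone games with linear constraints. That paper also asks for lower bounds.

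More is known without coupling constraints. For strongly monotone games, the mean squared error $O(t^{-1/3})$ of \cite{BLM} was improved to $\tilde O(t^{-1/2})$ in \cite{Ba,DFR}. For merely monotone games, convergence without a rate was shown in \cite{TK20}. Dong, Wang, and Yu \cite{Dong} bound a Bregman distance to equilibrium by $\tilde O(t^{-1/4})$. The function generating this distance must be less curved than the costs, so the bound says nothing about directions in which the costs are flat. For linear costs they obtain $\tilde O(t^{-1/6})$. A gap of $\tilde O(t^{-1/4})$, holding in all rounds with high probability, was recently achieved in zero-sum matrix games \cite{Fiegel2} and in bilinear zero-sum games \cite{Maiti}, and lower bounds for matrix games appear in \cite{Fiegel1}. For general monotone games, Kim and Alacaoglu \cite{KA} obtain an expected gap $O(t^{-1/4})$ in each round, but their players observe unbiased stochastic gradients.

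We prove three results. First, in every smooth monotone game with convex coupling constraints and a Slater point, the actions played by our algorithm converge almost surely to a variational equilibrium, and their expected gap is $O(t^{-1/4})$ (Theorem~\ref{th:main}). Second, under strong monotonicity we obtain mean squared error $O(t^{-1/2})$, which doubles the exponent of \cite{TK25} and allows nonlinear constraints (Theorem~\ref{th:strong}). With noisy observations, neither rate can be improved even for one player minimizing a strongly convex function of one variable (Theorem~\ref{th:lower}). Third, a time-uniform guarantee like those of \cite{Fiegel2,Maiti} is impossible for the variational gap in monotone games, even for a centralized algorithm (Theorem~\ref{th:path}).

Our approach draws on several known ideas. As in \cite{TK17}, we add a dual player and estimate gradients with the score of the sampling density. To keep the actions in their local sets, we sample from ellipsoids given by self-concordant barriers \cite{AHR,HL,Ba}. We use the fact, familiar from enlargements of monotone operators \cite{BSS}, that averaging over a radius $\sigma$ perturbs the monotonicity inequality by only $O(\sigma^2)$. The outer loop is an inexact proximal point method \cite{Rock} with anchoring \cite{Halpern}. Its regularization increases geometrically, as in methods for making stochastic gradients small \cite{AZ,CL,Ala}. Those methods control the final output, whereas we must control the points that are played along the way. The main new estimate (Lemmas~\ref{lem:block} and~\ref{lem:prox}) shows that $\sigma^{-4}$ rounds of play satisfy a proximal inequality, in the spirit of \cite{SS}, with error $O(\sigma^2)$ and no logarithmic loss. The same inequality bounds the gaps of the actions played in those rounds.

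Section~\ref{sec:problem} describes the games. Section~\ref{sec:alg} gives the algorithm and the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:rate} treats strongly monotone games and the lower bounds, and Section~\ref{sec:concl} lists open questions. The appendix proves one auxiliary lemma and states the standard results we use.

\textbf{Notations and basic definitions.} We write $[N]=\{1,\dots,N\}$, and $\tilde O$ hides logarithmic factors. The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. A vector $z=(a,\lambda)\in\R^{Nd}\times\R^n$ has primal part $z\pr=a$ and dual part $z\du=\lambda$. For $\omega>0$ let $\|z\|_\omega^2=\|a\|^2+\omega\|\lambda\|^2$, with inner product $\ip{\cdot}{\cdot}_\omega$. For a random vector, $|X|_2=(\E\|X\|^2)^{1/2}$.

\begin{definition}
A mapping $F$ is \emph{$\kappa$-monotone} on a set $Y$ if $\ip{F(y)-F(y')}{y-y'}\ge\kappa\|y-y'\|^2$ for all $y,y'\in Y$. It is \emph{monotone} if this holds with $\kappa=0$, and \emph{strongly monotone} if it holds with some $\kappa>0$.
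\end{definition}

\section{Problem Formulation}\label{sec:problem}

\subsection{Monotone games with coupling constraints}

Player $i\in[N]$ chooses $a^i\in A_i\subset\R^d$ and has cost $J_i(a)$, where $a=(a^1,\dots,a^N)\in A=A_1\times\dots\times A_N$. The coupling constraints $g=(g_1,\dots,g_n)$ define the feasible set $\cQ=\{a\in A:g(a)\le0\}$. The \emph{game mapping} is $M(a)=(\nabla_{a^i}J_i(a))_{i\in[N]}$.

\begin{assumption}\label{as:convex}
Each $A_i$ is compact and convex with nonempty interior. The functions $J_i$ and $g_j$ are continuously differentiable near $A$, and each $g_j$ is convex on $A$.
\end{assumption}

\begin{assumption}\label{as:mon}
The mapping $M$ is monotone on $A$. The mappings $M$ and $\nabla g_j$ are Lipschitz on $A$.
\end{assumption}

\begin{assumption}\label{as:slater}
There are $\bar a\in A$ and $\epsilon_0>0$ with $g_j(\bar a)\le-\epsilon_0$ for all $j\in[n]$.
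\end{assumption}

In round $t$ the players choose a joint action $x(t)\in A$. Player $i$ then observes a number $\hat J_i(t)$, and all players observe the same vector $\hat g(t)$. Nothing else is observed or exchanged.

\begin{assumption}\label{as:noise}
The observations are bounded by a constant. Given $x(t)$ and everything that preceded it, their joint law depends only on $x(t)$, and their means are $J_i(x(t))$ and $g(x(t))$.
\end{assumption}

\begin{rem}
Exact observations satisfy Assumption~\ref{as:noise}, and the gradient of a convex potential is monotone. Hence every game covered by \cite[Theorem~1]{TK17} satisfies these assumptions. Games without coupling constraints are included by taking $g\equiv-1$.
\end{rem}

\subsection{Variational equilibria and proximal points}

\begin{definition}
The \emph{gap} of $a\in A$ is
\[
\Gap(a)=\max\Big\{0,\ \max_{a'\in\cQ}\ip{M(a)}{a-a'},\ \max_{j\in[n]}g_j(a)\Big\}.
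\]
A point with gap zero is a \emph{variational equilibrium}.
\end{definition}

Monotonicity makes $J_i$ convex in $a^i$. Hence no player can gain more than $\Gap(a)$ by a unilateral deviation from $a$ into $\cQ$, and no constraint is violated by more than $\Gap(a)$. In particular, a variational equilibrium is a generalized Nash equilibrium.

The \emph{extended game mapping} is
\[
M^0(a,\lambda)=\Big(M(a)+\sum_j\lambda_j\nabla g_j(a),\ -g(a)\Big).
\]
If $M$ is $\kappa$-monotone with $\kappa\ge0$, convexity of the $g_j$ gives
\begin{equation}\label{eq:mon}
\ip{M^0(z)-M^0(p)}{z-p}\ge\kappa\|z\pr-p\pr\|^2,\qquad z,p\in A\times\R^n_+.
\end{equation}
Let $\cS$ be the set of $z^*\in A\times\R^n_+$ with $\ip{M^0(z^*)}{z-z^*}\ge0$ for all $z\in A\times\R_+^n$.

For $\Lambda>0$ put $Z=Z_\Lambda=A\times[0,\Lambda]^n$. We write $v\in\cT(p)$ if $p\in Z$ and
\begin{equation}\label{eq:T}
\ip{M^0(p)}{z-p}\ge\ip{v}{z-p}_\omega\qquad\text{for all }z\in Z.
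\end{equation}
For $\tau>0$, the \emph{proximal point} $P_\tau c$ is the unique $p$ with $2\tau(c-p)\in\cT(p)$, and we set $P=P_1$. The parameters $\Lambda$ and $\omega$ will be clear from context. We use two standard inequalities (see Appendix~\ref{app:support}):
\begin{align}
\|P_\tau c-z^*\|_\omega^2+\|c-P_\tau c\|_\omega^2&\le\|c-z^*\|_\omega^2&&\text{if }z^*\in\cS\cap Z,\label{eq:fejer}\\
\|c-P_\tau c\|_\omega&\le\|c-p\|_\omega+\|v\|_\omega/(2\tau)&&\text{if }v\in\cT(p).\label{eq:res}
\end{align}

Each player fixes a self-concordant barrier $h_i$ for $A_i$, normalized by $\min h_i=0$. Then $h(a)=\sum_ih_i(a^i)$ is a self-concordant barrier for $A$, whose parameter we denote by $\vartheta$. Throughout, $C$ is a constant that may change from line to line. Unless stated otherwise, constants depend only on the sets $A_i$, the barriers, $n$, $\epsilon_0$, the bound on the observations, and the bounds and Lipschitz constants of $M$ and $\nabla g_j$ on $A$.

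\begin{lem}\label{lem:gap}
Under Assumptions~\ref{as:convex}--\ref{as:slater} there is a constant $\Lambda_0$ such that:
\begin{itemize}
\item[1)] $\emptyset\ne\cS\subset Z_{\Lambda_0}$, and the primal part of each point of $\cS$ is a variational equilibrium;
\item[2)] if $\Lambda\ge\Lambda_0$ and $\omega=1$, then $\Gap(x)\le C(\|x-y\pr\|+\|y-Py\|)$ for all $x\in A$ and $y\in Z$.
\end{itemize}
\end{lem}
The proof is in Appendix~\ref{app:proofs}.

\section{Payoff-Based Algorithm}\label{sec:alg}

Rounds are grouped into blocks, blocks into stages, and stages into epochs.

\textbf{A block.} Its inputs are a point $y\in Z_\Lambda$, a radius $\sigma\in(0,1)$, and the parameters $\Lambda$ and $\omega$. It lasts $b=\lceil\sigma^{-4}\rceil$ rounds and uses the weights
\[
\beta_s=(s/b)^2,\qquad\gamma_s=\beta_s-\beta_{s-1},\qquad\text{so that }\ \textstyle\sum_{s=1}^b\gamma_s=1.
\]
On the open unit ball of $\R^d$ define a probability density and its truncated score by
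\[
\pi(u)=c_d(1-\|u\|^2)^2,\qquad\psi(u)=\frac{4u}{1-\|u\|^2}\,\mathbf 1\{1-\|u\|^2>\sigma\}.
\]
Given estimates $G_1,\dots,G_s$, where $0\le s\le b$, let $z_{s+1}=(\mu_{s+1},\lambda_{s+1})$ be the minimizer over $Z$ of
\begin{equation}\label{eq:Phi}
\Phi_s(z)=\sum_{r=1}^s\gamma_r\ip{G_r}{z}+\frac{1+\beta_s}{2}\|z-y\|_\omega^2+\sigma^2(\sigma+\beta_s)\,h(z\pr).
\end{equation}
In round $s\in[b]$, player $i$ draws $u_s^i$ from $\pi$, independently of everything else, and plays
\[
x_s^i=\mu_s^i+B_s^iu_s^i,\qquad B_s^i=\big(\nabla^2h_i(\mu_s^i)+\sigma^{-2}I\big)^{-1/2}.
\]
The observations of that round define $G_s=(G_s^1,\dots,G_s^N,G_s\du)$ by
\[
G_s^i=\big(\hat J_i+\ip{\lambda_s}{\hat g}\big)(B_s^i)^{-1}\psi(u_s^i),\qquad G_s\du=-\hat g.
\]
The output of the block is $\cB(y,\sigma,\Lambda,\omega)=z_{b+1}$.

The function \eqref{eq:Phi} is a sum of one term for each player and one dual term. So player $i$ computes $\mu^i_s$ from its own data, and each player can keep an identical copy of $\lambda_s$. Moreover, $\|x_s-\mu_s\|\le\sqrt N\sigma$, and $x_s\in A$ by Theorem~\ref{th:barrier}.

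\textbf{The schedule.} Before play, the players agree on a number $\theta\in[0,1)$. They start from any $w\in A\times\{0\}$. Put
\[
\tau_k=4^{-k},\qquad\sigma_{m,k}=\frac{2^k4^{-m}}{k^2},\qquad\nu_m=\sum_{k=1}^mk4^k\lceil\sigma_{m,k}^{-4}\rceil.
\]
Epoch $m=1,2,\dots$ lasts $2\nu_m$ rounds and has three parts.
\begin{enumerate}
\item Play $w\pr$ for $\lfloor\theta\nu_m\rfloor$ rounds and ignore the observations.
\item For $k=m,m-1,\dots,1$, run \emph{stage} $k$: set the anchor $c\leftarrow w$, and then repeat $k4^k$ times
\begin{equation}\label{eq:alg}
w\leftarrow\cB\big((1-\tau_k)w+\tau_kc,\ \sigma_{m,k},\ \sqrt m,\ 1\big).
\end{equation}
\item Play $w\pr$ for the rest of the epoch and ignore the observations.
\end{enumerate}
We call the $\nu_m$ rounds of the second part \emph{active}. The schedule uses no Lipschitz constant, no bound on the multipliers, and no time horizon.

\begin{theorem}\label{th:main}
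Let Assumptions~\ref{as:convex}--\ref{as:noise} hold, and let $x(t)$ be the joint action played in round $t$.
\begin{itemize}
\item[1)] For every $\theta$, the sequence $x(t)$ converges almost surely to a (possibly random) variational equilibrium.
\item[2)] If $\theta$ is drawn uniformly from $[0,1)$, then for all $t\ge2$
\[
\E\Gap(x(t))\le Ct^{-1/4}.
\]
More generally, $\E[\Gap(x(t))^q]\le C_q\,t^{-q/4}$ for $1\le q<2$, and $\E[\Gap(x(t))^2]\le Ct^{-1/2}\log^9t$.
\item[3)] For every fixed $\theta$, the bounds in 2) hold for the averages $\frac1t\sum_{t'\le t}\E[\Gap(x(t'))^q]$.
\end{itemize}
\end{theorem}

\begin{rem}
Stage $k$ approximates the proximal step $P_{\tau_k}c$. Stages with large $k$ can travel far and use a large sampling radius, but they occupy a small fraction of the epoch. The only role of $\theta$ is to make it unlikely that a given round falls into such a stage. A shared seed is used for a similar purpose in \cite{Fiegel1}. Unlike the procedure of \cite{TK17}, ours requires the players to follow exactly the same schedule.
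\end{rem}

\section{Analysis of the Algorithm Convergence}\label{sec:proof}

We first show that a block acts like a proximal step. From this we deduce that the iterates are bounded in mean square, and then we prove Theorem~\ref{th:main}.

\subsection{Properties of a Single Block}

Here the input $y$ is deterministic, $M$ is $\kappa$-monotone with $\kappa\ge0$, and $\E_s$ denotes expectation given the rounds before round $s$.

\begin{lem}\label{lem:est}
For every $p\in Z$,
\[
\E_s\ip{G_s}{z_s-p}\ge\ip{M^0(p)}{z_s-p}+\kappa\|\mu_s-p\pr\|^2-C(1+\|\lambda_s\|)\sigma^2.
\]
\end{lem}

\begin{proof}
The function $\pi_\sigma=\max\{\pi-c_d\sigma^2,0\}$ is Lipschitz and compactly supported in the ball. It satisfies $0\le\pi-\pi_\sigma\le c_d\sigma^2$, and $\pi\psi=-\nabla\pi_\sigma$ almost everywhere. Put $\hat z=(x_s,\lambda_s)$. Averaging over the observation noise and integrating by parts in $u^i_s$ gives
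\[
\E_sG_s=\E_sM^0(\hat z)+e,\qquad e\du=0,\quad\|e\|\le C(1+\|\lambda_s\|)\sigma^2.
\]
Since $A$ is bounded, $\ip{e}{z_s-p}$ is within the stated error. Since $\E_s\hat z=z_s$,
\[
\E_s\ip{M^0(\hat z)-M^0(p)}{z_s-p}=\E_s\ip{M^0(\hat z)-M^0(p)}{\hat z-p}-\E_s\ip{M^0(\hat z)-M^0(z_s)}{\hat z-z_s}.
\]
The first expectation on the right is at least $\kappa\|\mu_s-p\pr\|^2$, by \eqref{eq:mon} and Jensen's inequality. The second is at most $C(1+\|\lambda_s\|)\sigma^2$, by Assumption~\ref{as:mon}.
\end{proof}

Call a block \emph{admissible} if $\sigma^2\le\omega\le1$ and $(1+\Lambda)\sqrt\sigma\le c_*$, where $c_*\in(0,1]$ is a small constant fixed in the next proof. Put
\[
\varrho=\|y-Py\|_\omega,\qquad\Theta=1+\max_{s\le b}\E\|\lambda_s\|^2.
\]

\begin{lem}\label{lem:block}
An admissible block has the following properties.
\begin{itemize}
\item[1)] For all $s\le b+1$ and $\delta>0$, both $\E\|z_s-y\|_\omega^2$ and $\delta^2\Pr\{\max_{r\le b+1}\|z_r-y\|_\omega>\delta\}$ are at most $C(\varrho^2+\Theta\sigma^2)$.
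\item[2)] For every $p\in Z$,
\begin{multline}\label{eq:block}
\E\|z_{b+1}-p\|_\omega^2+\E\sum_{s=1}^b\gamma_s\Big[\ip{M^0(p)}{z_s-p}+\kappa\|\mu_s-p\pr\|^2+\tfrac12\|z_s-y\|_\omega^2\Big]\\
\le\|y-p\|_\omega^2+C(\Theta\sigma^2+\sigma\varrho).
\end{multline}
\end{itemize}
\end{lem}

\begin{proof}
Let $R(z)=\frac12\|z-y\|_\omega^2+\sigma^2h(z\pr)$ and $f_s=\ip{G_s}{\cdot}+R$, so that $\Phi_s=\Phi_{s-1}+\gamma_sf_s$. With $\Delta_s=\Phi_s(z_s)-\Phi_s(z_{s+1})$ we have
\begin{equation}\label{eq:tele}
\Phi_s(z_{s+1})-\Phi_{s-1}(z_s)=\gamma_sf_s(z_s)-\Delta_s.
\end{equation}

\emph{Step 1: a bound on $\Delta_s$.} Put $H_s=\sigma+\beta_s$. From $\gamma_s\le2\sqrt{\beta_s}/b$ we get $\gamma_s/H_s\le\sigma^{7/2}$ and $\gamma_s^2/H_s\le4/b^2$. Let $U_s=(1+\|\lambda_s\|)(1+\sum_i\|\psi(u_s^i)\|)$. Since $\|\psi\|\le4/\sigma$ and $\pi\|\psi\|^2\le16c_d$,
\[
U_s\le C(1+\Lambda)/\sigma,\qquad\E_sU_s^2\le C(1+\|\lambda_s\|^2).
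\]
The primal part of $\Phi_s$, divided by $\sigma^2H_s$, is $h$ plus a convex quadratic. Its Hessian at $\mu_s$ dominates $B_s^{-2}$, where $B_s$ is block diagonal with blocks $B_s^i$. Since $\mu_s$ is an interior minimizer of the primal part of $\Phi_{s-1}$, its gradient at $\mu_s$ is
\[
\frac{\gamma_s}{\sigma^2H_s}\big(G_s\pr+\mu_s-y\pr+\sigma^2\nabla h(\mu_s)\big).
\]
As $\|B_s\nabla h(\mu_s)\|\le\sqrt\vartheta$, its Newton decrement is at most $C\gamma_sU_s/(\sigma^2H_s)\le C(1+\Lambda)\sqrt\sigma$. We choose $c_*$ so that this is at most $1/2$. By Theorem~\ref{th:barrier}, the primal part of $\Delta_s$ is then at most
\[
C\gamma_s^2U_s^2/(\sigma^2H_s)\le CU_s^2\sigma^2/b.
\]
The dual part of $\Phi_s$ is $\omega$-strongly convex, and $\lambda_s$ minimizes the dual part of $\Phi_{s-1}$ over $[0,\Lambda]^n$. So the dual part of $\Delta_s$ is at most
\[
\gamma_s^2\|\omega(\lambda_s-y\du)-\hat g\|^2/(2\omega)\le C(\Lambda^2+\sigma^{-2})/b^2\le C\sigma^2/b.
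\]
Therefore
\begin{equation}\label{eq:stab}
\E_s\Delta_s\le C(1+\|\lambda_s\|^2)\sigma^2/b.
\end{equation}

\emph{Step 2: an interior reference point.} The map $z\mapsto\arg\min_Z\{\ip{M^0(z)}{\cdot}+R\}$ is continuous because $R$ is strongly convex. By Brouwer's theorem it has a fixed point $\tilde p=(\tilde a,\tilde\lambda)$. Then $\tilde a$ is interior to $A$ and
\begin{equation}\label{eq:ref}
\ip{M^0(\tilde p)+\nabla R(\tilde p)}{z-\tilde p}\ge0\qquad\text{for all }z\in Z.
\end{equation}
Take $z=Py$. By \eqref{eq:mon} and \eqref{eq:T}, $\ip{M^0(\tilde p)}{\tilde p-Py}\ge2\ip{y-Py}{\tilde p-Py}_\omega$. Together with $\ip{\nabla h(\tilde a)}{z\pr-\tilde a}\le\vartheta$, this turns \eqref{eq:ref} into
\[
\|\tilde p-Py\|_\omega^2+\ip{y-Py}{\tilde p-Py}_\omega\le\vartheta\sigma^2.
\]
Hence $\|\tilde p-y\|_\omega\le2\varrho+\sqrt\vartheta\sigma$. The primal part of $M^0(\tilde p)+\nabla R(\tilde p)$ vanishes, so $\|\nabla h(\tilde a)\|\le C(1+\Lambda)\sigma^{-2}\le C\sigma^{-3}$. Now \eqref{eq:exp}, applied to $\tilde a$ and the minimizer of $h$, gives $h(\tilde a)\le\vartheta\log(1+C\sigma^{-3})$. In particular $\sigma h(\tilde a)\le C$.

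\emph{Step 3: assertion 1).} Let $D_h(a',a)=h(a')-h(a)-\ip{\nabla h(a)}{a'-a}$ and $W_s=\Phi_s(\tilde p)-\Phi_s(z_{s+1})$. Optimality of $z_{s+1}$ gives
\begin{equation}\label{eq:W}
W_s\ge\tfrac12\|z_{s+1}-\tilde p\|_\omega^2+\sigma^2\beta_sD_h(\tilde a,\mu_{s+1}).
\end{equation}
Step 2 gives $W_0\le\Phi_0(\tilde p)\le C(\varrho^2+\sigma^2)$. By Lemma~\ref{lem:est} and \eqref{eq:ref},
\[
\E_s[f_s(z_s)-f_s(\tilde p)]\ge\sigma^2D_h(\mu_s,\tilde a)-C(1+\|\lambda_s\|)\sigma^2.
\]
With \eqref{eq:tele}, \eqref{eq:stab}, and $\gamma_s\le2/b$, this yields
\begin{equation}\label{eq:Wrec}
\E_sW_s\le W_{s-1}-\gamma_s\sigma^2D_h(\mu_s,\tilde a)+C(1+\|\lambda_s\|^2)\sigma^2/b.
\end{equation}
Thus $\E W_S\le C(\varrho^2+\Theta\sigma^2)$ for every stopping time $0\le S\le b$. By \eqref{eq:W} and Step 2, $\E\|z_{S+1}-y\|_\omega^2$ obeys a bound of the same form. Assertion 1) follows by taking $S$ constant, or equal to the first $s$ with $\|z_{s+1}-y\|_\omega>\delta$ (and to $b$ if there is none).

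\emph{Step 4: assertion 2).} Summing \eqref{eq:Wrec} and using \eqref{eq:W} at $s=b$ gives
\[
\E D_h(\tilde a,\mu_{b+1})+\E\sum_s\gamma_sD_h(\mu_s,\tilde a)\le C(\varrho^2/\sigma^2+\Theta).
\]
Consider
\begin{align*}
X&=(1+\sigma)h(\mu_{b+1})-\sum_s\gamma_sh(\mu_s)\\
&=(1+\sigma)\big[h(\mu_{b+1})-h(\tilde a)\big]+\sum_s\gamma_s\big[h(\tilde a)-h(\mu_s)\big]+\sigma h(\tilde a).
\end{align*}
Applying \eqref{eq:sqrt} to each bracket, and then Jensen's inequality, gives $\sigma^2\E X\le C(\sigma\varrho+\Theta\sigma^2)$.

Write $\Phi_b=\Psi+\sigma^2(1+\sigma)h$, where $\Psi=\sum_s\gamma_s\ip{G_s}{\cdot}+\|\cdot-y\|_\omega^2$. Optimality of $z_{b+1}$ and Theorem~\ref{th:barrier} give $\ip{\nabla\Psi(z_{b+1})}{p-z_{b+1}}\ge-2\vartheta\sigma^2$. Hence
\[
\Psi(p)\ge\Psi(z_{b+1})+\|z_{b+1}-p\|_\omega^2-2\vartheta\sigma^2.
\]
Summing \eqref{eq:tele} and using $\Phi_0\ge0$ gives
\[
\Psi(z_{b+1})\ge\sum_s\gamma_s\big[\ip{G_s}{z_s}+\tfrac12\|z_s-y\|_\omega^2\big]-\sum_s\Delta_s-\sigma^2X.
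\]
The last two inequalities imply
\[
\|z_{b+1}-p\|_\omega^2+\sum_s\gamma_s\big[\ip{G_s}{z_s-p}+\tfrac12\|z_s-y\|_\omega^2\big]\le\|y-p\|_\omega^2+\sum_s\Delta_s+\sigma^2X+2\vartheta\sigma^2.
\]
Taking expectations and applying Lemma~\ref{lem:est} and \eqref{eq:stab} proves \eqref{eq:block}.
\end{proof}

\begin{lem}\label{lem:prox}
In an admissible block with $\omega=1$ and $\Lambda\ge\Lambda_0$, we have $\Theta\le C(1+\|y\|^2)$. Moreover, whenever $v\in\cT(p)$,
\begin{equation}\label{eq:prox}
\E\|z_{b+1}-p\|^2+\tfrac1{16}\|y-Py\|^2\le\|y-p-v/2\|^2+\|v\|^2+C(1+\|y\|^2)\sigma^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:fejer} and Lemma~\ref{lem:gap}, $\varrho\le\|y\|+C$. Also $\Theta\sigma^2\le(1+n\Lambda^2)\sigma^2\le C$. The first claim now follows from assertion 1) of Lemma~\ref{lem:block}.

Put $V^2=\E\sum_s\gamma_s\|z_s-y\|^2$, and let $\mathcal E=C(\Theta\sigma^2+\sigma\varrho)$ be the error term in \eqref{eq:block}. By \eqref{eq:T}, \eqref{eq:block}, and the Cauchy--Schwarz inequality,
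\begin{equation}\label{eq:V}
\E\|z_{b+1}-p\|^2+\tfrac12V^2-\|v\|V\le\|y-p\|^2-\ip{v}{y-p}+\mathcal E.
\end{equation}
For the pair $p=Py$, $v=2(y-Py)$, this gives
\[
\varrho^2\le2\varrho V-\tfrac12V^2+\mathcal E\le\tfrac12\varrho^2+\tfrac32V^2+\mathcal E,
\]
so $V^2\ge\varrho^2/3-\mathcal E$. For a general pair, insert $\|v\|V\le\|v\|^2+V^2/4$ and this lower bound on $V^2$ into \eqref{eq:V}. We obtain
\[
\E\|z_{b+1}-p\|^2+\tfrac1{12}\varrho^2\le\|y-p-v/2\|^2+\|v\|^2+2\mathcal E.
\]
Finally, $2\mathcal E\le\varrho^2/48+C\Theta\sigma^2$.
\end{proof}

\subsection{Boundedness of the Algorithm Iterates}

Since $\sigma_{m,k}\le2^{-m}$, there is a constant $m_0\ge\Lambda_0^2$ such that all blocks in epochs $m\ge m_0$ are admissible. The earlier epochs contain a bounded number of rounds and have bounded iterates, so they affect only the constants. From now on $m\ge m_0$. By Assumption~\ref{as:noise}, the lemmas above apply to each block conditionally on its past. We will use
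\begin{equation}\label{eq:sum}
\sum_{k=1}^mk4^k\sigma_{m,k}^2=\sum_{k=1}^m16^{k-m}k^{-3}\le Cm^{-3}.
\end{equation}

\begin{lem}\label{lem:bdd}
The inputs $y$ and outputs $w$ of all blocks satisfy $|y|_2\le C$ and $|w|_2\le C$.
\end{lem}

\begin{proof}
Fix $z^*\in\cS$. In epoch $m$ we have $1+\|y\|^2\le Cm$. So \eqref{eq:prox} with $p=z^*$ and $v=0$ gives
\[
|w-z^*|_2^2\le|y-z^*|_2^2+Cm\sigma_{m,k}^2.
\]
Each input is a convex combination of earlier values of $w$. Hence one block raises the running maximum of $|w-z^*|_2^2$ by at most $Cm\sigma_{m,k}^2$. By \eqref{eq:sum}, the total increase is at most $C\sum_mm^{-2}$.
\end{proof}

\subsection{Convergence of the Algorithm Iterates}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix an epoch $m$. Let $c_k$ be the anchor of stage $k$. The output of that stage is $c_{k-1}$, where $c_0$ denotes the output of the epoch. With $\tau_0=1$, define
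\[
p_k=P_{\tau_k}c_k,\qquad\alpha_k=|c_k-p_k|_2\quad(0\le k\le m),\qquad e_k=|c_{k-1}-p_k|_2\quad(1\le k\le m).
\]

\emph{One stage.} Write $\tau=\tau_k$ and $\sigma=\sigma_{m,k}$. Let $w_0=c_k,w_1,\dots$ be the iterates \eqref{eq:alg}, and put $y_j=(1-\tau)w_j+\tau c_k$ and $\varrho_j=\|y_j-Py_j\|$. The vector $v=2\tau(c_k-p_k)$ lies in $\cT(p_k)$, and $y_j-p_k-v/2=(1-\tau)(w_j-p_k)$. If $\mathcal F_j$ is the past of block $j$, then \eqref{eq:prox} reads
\begin{equation}\label{eq:stage}
\E\big[\|w_{j+1}-p_k\|^2\,\big|\,\mathcal F_j\big]+\tfrac1{16}\varrho_j^2\le(1-\tau)^2\|w_j-p_k\|^2+4\tau^2\|c_k-p_k\|^2+C(1+\|y_j\|^2)\sigma^2.
\end{equation}
Take expectations, use Lemma~\ref{lem:bdd}, and iterate over the $k/\tau$ blocks. This gives $e_k^2\le(\exp(-2k)+4\tau)\alpha_k^2+C\sigma^2/\tau$, and so
\begin{equation}\label{eq:e}
e_k\le3\cdot2^{-k}\alpha_k+C4^{k-m}k^{-2}.
\end{equation}
We can also sum \eqref{eq:stage} over $j$, or stop it when $\|w_j-p_k\|$ first exceeds $\delta$. Since $k\tau\le1$, these two operations give
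\begin{equation}\label{eq:path}
\sum_j\E\varrho_j^2+\delta^2\Pr\Big\{\max_j\|w_j-p_k\|>\delta\Big\}\le C\big(\alpha_k^2+16^{k-m}k^{-3}\big).
\end{equation}

\emph{One epoch.} Apply \eqref{eq:res} at $c_{k-1}$, with parameter $\tau_{k-1}=4\tau_k$ and the pair $(p_k,v)$ above. Together with \eqref{eq:e}, it gives
\[
\tau_{k-1}\alpha_{k-1}\le\tau_k\alpha_k+\tau_{k-1}e_k\le(1+12\cdot2^{-k})\,\tau_k\alpha_k+C4^{-m}k^{-2}.
\]
By \eqref{eq:fejer} and Lemma~\ref{lem:bdd}, $\tau_m\alpha_m\le C4^{-m}$. Both $\prod_k(1+12\cdot2^{-k})$ and $\sum_kk^{-2}$ are finite, so
\begin{equation}\label{eq:alpha}
\alpha_k\le C4^{k-m}\quad(0\le k\le m),\qquad\sum_{k=1}^me_k\le C\sum_{k=1}^m4^{k-m}k^{-2}\le Cm^{-2}.
\end{equation}

\emph{Assertion 1).} List the stages of all epochs in order of play, and write $c^{(l)}$ and $p^{(l)}$ for the anchor and the proximal point of the $l$th stage. By \eqref{eq:alpha}, $\sum_l|c^{(l+1)}-p^{(l)}|_2<\infty$. Hence $\sum_l\|c^{(l+1)}-p^{(l)}\|<\infty$ almost surely. On this event, \eqref{eq:fejer} shows that $\|c^{(l)}-z^*\|$ converges for every $z^*\in\cS$. In particular both sequences are bounded.

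In the first stage of epoch $m$, the vector $2\cdot4^{-m}(c^{(l)}-p^{(l)})$ belongs to $\cT(p^{(l)})$. These vectors tend to zero, while $\Lambda=\sqrt m\to\infty$. Passing to the limit in \eqref{eq:T}, we see that any cluster point $z^\infty$ of these $p^{(l)}$ lies in $\cS$. It is also a cluster point of $c^{(l)}$, and $\|c^{(l)}-z^\infty\|$ converges. Therefore $c^{(l)}\to z^\infty$ and $p^{(l)}\to z^\infty$.

It remains to pass from the anchors to the played actions. For a fixed $z^*\in\cS$, \eqref{eq:fejer} and Lemma~\ref{lem:bdd} give
\[
|c^{(l+1)}-z^*|_2^2\le|c^{(l)}-z^*|_2^2-|c^{(l)}-p^{(l)}|_2^2+C|c^{(l+1)}-p^{(l)}|_2.
\]
So $\sum_l|c^{(l)}-p^{(l)}|_2^2<\infty$. With \eqref{eq:sum}, this makes the right side of \eqref{eq:path} summable over all stages. By the Borel--Cantelli lemma, the outputs of the blocks converge to $z^\infty$ almost surely, and hence so do their inputs. The quantities $\E\varrho_j^2+\sigma^2$ are also summable over all blocks. Assertion 1) of Lemma~\ref{lem:block}, Lemmas~\ref{lem:prox} and~\ref{lem:bdd}, and the Borel--Cantelli lemma then show that $\max_s\|z_s-y\|\to0$ almost surely along the blocks. Since $\|x_s-\mu_s\|\le\sqrt N\sigma\to0$, we get $x(t)\to(z^\infty)\pr$. This point is a variational equilibrium by Lemma~\ref{lem:gap}.

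\emph{Assertions 2) and 3).} By Lemma~\ref{lem:gap} and Lemmas~\ref{lem:block}--\ref{lem:bdd}, every action $x$ played in block $j$ of stage $k$ satisfies $\E[\Gap(x)^2]\le C(\E\varrho_j^2+\sigma_{m,k}^2)$. By \eqref{eq:path} and \eqref{eq:alpha}, the average of $\E[\Gap(x)^2]$ over the rounds of that stage is at most $C4^k16^{-m}/k$. The stage has at most $2k^94^{-k}256^m$ rounds, and $256^m/4\le\nu_m\le C256^m$. For $1\le q\le2$, Jensen's inequality therefore gives
\begin{equation}\label{eq:active}
\frac1{\nu_m}\sum_{\text{active rounds}}\E[\Gap(x)^q]\le C4^{-qm}\sum_{k=1}^mk^{9-q/2}\,2^{-(2-q)k}.
\end{equation}
The last sum is at most $C_q$ if $q<2$, and at most $m^9$ if $q=2$.

In an inactive round, the action is the primal part of the output of epoch $m-1$ or of epoch $m$. By Lemma~\ref{lem:gap} and \eqref{eq:alpha} with $k=0$, it satisfies $\E[\Gap(x)^2]\le C16^{-m}$. Every round $t$ of epoch $m$ has $256^m/C\le t\le C256^m$. Summing over the epochs proves assertion 3).

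By Assumption~\ref{as:noise}, the law of the sequence of active rounds does not depend on $\theta$. If $\theta$ is uniform, each active round of epoch $m$ is placed at a given time $t$ with probability at most $1/\nu_m$. So $\E[\Gap(x(t))^q]$ is at most the left side of \eqref{eq:active} plus $C4^{-qm}$. This proves assertion 2).
\end{proof}

\section{Strongly Monotone Games and Optimality of the Rates}\label{sec:rate}

\subsection{Convergence rate under strong monotonicity}

If $M$ is strongly monotone, the variational equilibrium $a^*$ is unique and a simpler schedule suffices. The mapping $M^0$ is still not strongly monotone. We compensate by giving the dual variable a small weight, which plays a role similar to the dual regularization of \cite{TK25}.

Fix a nondecreasing sequence of positive integers $K_m=O(m)$, and start from $w\in A\times\{0\}$. In epoch $m$, repeat $K_m$ times
\begin{equation}\label{eq:alg2}
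w\leftarrow\cB(w,\ 2^{-m},\ K_m,\ 4^{-m}).
\end{equation}
There are no inactive rounds and no shared randomness.

\begin{theorem}\label{th:strong}
Let Assumptions~\ref{as:convex}--\ref{as:noise} hold, and let $M$ be $\kappa$-monotone with $\kappa>0$. Suppose that $K_m\ge\max\{\Lambda_0,8+4/\kappa\}$ for all large $m$. Then under \eqref{eq:alg2}, $x(t)\to a^*$ almost surely and
\[
\E\|x(t)-a^*\|^2=O\big(K_t^{5/2}\,t^{-1/2}\big).
\]
\end{theorem}

A large enough constant sequence gives $O(t^{-1/2})$. Players who know nothing about $\kappa$ and $\Lambda_0$ can let $K_m\to\infty$, and they lose only a factor that grows as slowly as they wish.

\begin{proof}
Here constants may also depend on $\kappa$ and on the sequence $(K_m)$. For large $m$ the blocks are admissible. Take $z^*=(a^*,\lambda^*)\in\cS$, consider a block of epoch $m$ with input $y$, and put $r=\|y\pr-a^*\|$. Since $\omega=\sigma^2$, \eqref{eq:fejer} gives
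\[
\varrho^2\le\|y-z^*\|_\omega^2\le r^2+CK_m^2\sigma^2,
\]
and clearly $\Theta\le CK_m^2$. Apply \eqref{eq:block} with $p=z^*$. We have $\ip{M^0(z^*)}{z_s-z^*}\ge0$ and
\[
\kappa\|\mu_s-a^*\|^2+\tfrac12\|\mu_s-y\pr\|^2\ge2\chi r^2,\qquad\chi=\frac{\kappa}{2+4\kappa}.
\]
Using $C\sigma r\le\chi r^2+C'\sigma^2$, we obtain
\[
\E\|\mu_{b+1}-a^*\|^2\le(1-\chi)r^2+CK_m^24^{-m}.
\]
Let $D_m$ be the value of $\E\|w\pr-a^*\|^2$ at the start of epoch $m$. Since $\chi K_m\ge2$, we have $D_{m+1}\le\exp(-2)D_m+CK_m^24^{-m}$. As $\exp(-2)<1/4$ and $K_m$ is nondecreasing, $D_m\le CK_m^24^{-m}$. The same bound then holds at the input of every block of epoch $m$, and by assertion 1) of Lemma~\ref{lem:block} it holds for every played action. The rate follows because $m\le t\le CK_m16^m$ in epoch $m$. Finally, $\sum_mK_m^34^{-m}<\infty$, so the maximal inequality of Lemma~\ref{lem:block} and the Borel--Cantelli lemma give almost sure convergence.
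\end{proof}

\subsection{Lower bounds in expectation}

Let $\cG$ be the class of games with $N\le3$, $A_i=[-1,1]$, and $g\equiv-1$ that satisfy Assumptions~\ref{as:convex} and~\ref{as:mon} with $|J_i|\le4$, $\|M\|\le5$, and Lipschitz constant of $M$ at most $5$. Given the action $x$, the observations $\hat J_i\in\{-8,8\}$ are independent with means $J_i(x)$, and $\hat g=-1$. The constants of Theorem~\ref{th:main} are uniform over $\cG$. Writing $x_i$ for the scalar action of player $i$, we have
\begin{equation}\label{eq:box}
\Gap(x)=\sum_i\big(|M_i(x)|+x_iM_i(x)\big).
\end{equation}
Each term is nonnegative. It is at least $|M_i(x)|/2$ if $x_iM_i(x)\ge0$ or $|x_i|\le1/2$. The \emph{Nash gap} $\NG(x)=\sum_i[J_i(x)-\min_{a}J_i(a,x_{-i})]$ is at most $\Gap(x)$.

In the rest of this section, an \emph{algorithm} is any randomized rule that chooses $x(t)$ from the past actions and observations of all players. The \emph{history up to $t$} consists of $x(1),\dots,x(t)$ and the observations of the rounds before $t$. Two laws on $\{-8,8\}$ with means $u,u'\in[-4,4]$ have relative entropy at most $(u-u')^2/48$. By the chain rule, for two games with costs $J,J'$, the laws of the history up to a bounded stopping time $S$ have relative entropy at most
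\begin{equation}\label{eq:KL}
\frac1{48}\,\E_J\sum_{t<S}\sum_i\big(J_i(x(t))-J_i'(x(t))\big)^2.
\end{equation}

The next theorem adapts known two-point arguments to our setting: those of \cite{PT,Shamir} for assertion 1), and that of \cite{Fiegel1} for assertion 2).

\begin{theorem}\label{th:lower}
There is $c>0$ such that the following hold for every algorithm and every $t$.
\begin{itemize}
\item[1)] Some $\frac12$-monotone game in $\cG$ has $\E\Gap(x(t))\ge ct^{-1/4}$ and $\E\|x(t)-a^*\|^2\ge ct^{-1/2}$. The same is true for the averages over rounds $1,\dots,t$.
\item[2)] Some game in $\cG$ has $\frac1t\sum_{t'\le t}\E[\NG(x(t'))^2]\ge ct^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Let $N=1$, $\delta=t^{-1/4}$, and $J_\pm(x)=\frac12x^2\pm\frac12\delta^2\sin(x/\delta)$. Then $J_\pm''\in[\frac12,\frac32]$. The minimizers are $a^*_\pm=\mp r\delta$, where $r=\frac12\cos r\in(0.4,0.5)$. By \eqref{eq:box}, $\Gap(x)\ge|x-a_\pm^*|/4$. By \eqref{eq:KL} and Pinsker's inequality, the two laws of the history up to $t$ are within $1/2$ in total variation. So for each $t'\le t$,
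\[
\Pr\nolimits_+\{|x(t')-a_+^*|\ge r\delta\}+\Pr\nolimits_-\{|x(t')-a_-^*|\ge r\delta\}\ge\tfrac12,
\]
and the claims follow.

2) Let $\delta=t^{-1/4}/2$ and $J_1=-J_2=x_1(x_2\mp\delta)$. Then $\NG(x)\ge|x_1|/2+|x_2\mp\delta|$. If the average in the first game exceeds $\delta^2$, we are done. Otherwise $\sum_{t'\le t}\E_+x_1(t')^2\le4t\delta^2$, so \eqref{eq:KL} is at most $1/24$. As above, it follows that $\E_+[\NG^2]+\E_-[\NG^2]\ge\delta^2/2$ in every round up to $t$.
\end{proof}

Thus the rates $t^{-1/4}$ and $t^{-1/2}$ of Theorems~\ref{th:main} and~\ref{th:strong} are optimal. The mean square bound of Theorem~\ref{th:main} is optimal up to the logarithm even for the smaller Nash gap.

\subsection{Impossibility of a time-uniform rate}

One would like the gap to be $\tilde O(t^{-1/4})$ in all rounds at once, with high probability. This fails by a polynomial factor.

\begin{theorem}\label{th:path}
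For every algorithm and every $C_0>0$, there is a game in $\cG$ in which
\[
\Pr\big\{\Gap(x(t))\le C_0t^{-0.245}\text{ for all }t\ge1\big\}<0.99.
\]
\end{theorem}

In the games constructed below, the actions with small gap lie in a narrow tube around an unknown curve. The position of the equilibrium along the curve can be learned only late. By then the players can move along the curve only in short steps, and each step takes many observations.

\begin{proof}
Suppose that some algorithm achieves probability at least $0.99$ in every game of $\cG$. Here constants may depend on $C_0$. Let $T_0$ be a large integer, and put
\[
\varepsilon_t=2C_0t^{-0.245},\qquad T_1=\lceil T_0^{1.05}\rceil,\qquad\eta=T_0^{-0.256},\qquad H=5\varepsilon_{T_0},\qquad\ell=H/\sqrt\eta.
\]
Then $\ell=O(T_0^{-0.117})$. For large $T_0$ we have $\varepsilon_{T_1}<\eta\le\ell$ and $H\le1/2$.

\emph{The games.} For an integer $j$, called a \emph{node}, let $\phi_j(u)=\cos^2\big(\frac\pi2(u/\ell-j)\big)$ if $|u/\ell-j|\le1$, and $\phi_j(u)=0$ otherwise. These functions sum to one, at most two are positive at any point, and finitely many are nonzero on $[-1,1]$. For $\rho\in[-\frac12,\frac12]$ and bits $\xi_j\in\{0,1\}$, let $\phi=H\sum_j\xi_j\phi_j$, and let $f$ satisfy
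\[
f'(u)=\eta(u-\rho)+\max\{-\eta,\min\{u-\rho,\eta\}\}.
\]
Then $|\phi'|\le2\sqrt\eta$, and $|f'|\le3\eta$ on $[-1,1]$. The game $(\rho,\xi)$ has costs
\begin{gather*}
J_1=\tfrac12(x_1-x_2)^2+f(x_1)-f(x_2),\qquad J_2=\tfrac12(x_1-x_2)^2+f(x_2)-f(x_1),\\
J_3=\tfrac12(x_3-\phi(x_1))^2.
\end{gather*}
Its game mapping is $M(x)=(x_1-x_2+f'(x_1),\ x_2-x_1+f'(x_2),\ x_3-\phi(x_1))$. With $u=x-x'$,
\[
\ip{M(x)-M(x')}{u}\ge\eta u_1^2+u_3^2-2\sqrt\eta\,|u_1u_3|\ge0.
\]
So the game belongs to $\cG$ for large $T_0$.

Let $i\in\{1,2\}$ maximize $|x_i-\rho|$. Neither of the two summands of $M_i(x)$ has sign opposite to $x_i-\rho$. Hence $|M_i(x)|\ge|x_1-x_2|+|f'(x_1)|$, and $x_iM_i(x)<0$ forces $|x_i|\le1/2$. Likewise $x_3M_3(x)<0$ forces $|x_3|\le H$. By \eqref{eq:box},
\[
|x_1-x_2|+|f'(x_1)|+|x_3-\phi(x_1)|\le2\Gap(x).
\]
Call round $t$ \emph{safe} if, at $x(t)$, each of the three terms on the left is at most $\varepsilon_t$. Let $\zeta$ be the first unsafe round. Then $\Pr_{\rho,\xi}\{\zeta<\infty\}\le0.01$ for all $(\rho,\xi)$. We draw $\rho$ uniformly and, independently, draw the $\xi_j$ as independent fair bits.

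\emph{Step 1: $\rho$ is hidden until $T_0$.} Replacing $\rho$ by $0$ changes $J_1$ and $J_2$ by at most $6\eta|x_1-x_2|$ and leaves $J_3$ unchanged. With $S=\min\{T_0,\zeta\}$, the quantity \eqref{eq:KL} is at most $C\eta^2\sum_{t<T_0}\varepsilon_t^2=O(T_0^{-0.002})$. So for every event $F$ determined by the history up to $T_0$,
\begin{equation}\label{eq:hide}
\Pr\nolimits_{\rho,\xi}\{F,\ \zeta>T_0\}\le\Pr\nolimits_{0,\xi}\{F\}+o(1),
\end{equation}
uniformly in $\rho$, $\xi$, and $F$ as $T_0\to\infty$.

\emph{Step 2: few bits are learned.} Let $\xi^j$ be $\xi$ with bit $j$ flipped. Let $L_j(t)$ be the likelihood ratio of $(\rho,\xi^j)$ to $(\rho,\xi)$ for the history up to $t$, and put
\[
\cK(t)=\{j:\ L_j(t')<1/2\text{ for some }t'\le t\}.
\]
As a function of the history and of $\xi$, this set does not depend on $\rho$. Fix $t\ge T_0$, and stop at the first of $t$, $\zeta$, and the time at which $L_j$ falls below $1/2$. The relative entropy of the stopped histories equals $\E[L_j-1-\log L_j]$. This is at least $(\log2-\frac12)\Pr\{j\in\cK(\min\{t,\zeta\})\}$. In a safe round $t'$, flipping bit $j$ changes $J_3$ by at most $H\phi_j(x_1)(\varepsilon_{t'}+H)$. Summing \eqref{eq:KL} over $j$ gives
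\[
\E|\cK(\min\{t,\zeta\})|\le CH^2\sum_{t'<t}(\varepsilon_{t'}+H)^2\le CH^4t.
\]
By Markov's inequality, for a suitable constant $C'$, with probability at least $0.98$,
\begin{equation}\label{eq:few}
|\cK(\min\{T_l,\zeta\})|\le k_l:=C'H^4T_l\qquad\text{for }l=0,1.
\end{equation}

\emph{Step 3: a node is learned before it is visited.} Say that a round \emph{visits} the integer nearest to $x_1/\ell$, with ties broken upward. A round that visits $j$ has $\phi_j(x_1)\ge1/2$. Let $t_j$ be the first round $t\ge T_0$ that visits $j$. Let $F_j$ be the set of histories for which $t_j\le T_1$, $t_j<\zeta$, and $j\notin\cK(t_j)$, all defined with respect to the game $(\rho,\xi)$. On $F_j$ we have $L_j(t_j)\ge1/2$, so $\Pr_{\rho,\xi}\{F_j\}\le2\Pr_{\rho,\xi^j}\{F_j\}$.

For a history in $F_j$, round $t_j$ is unsafe in the game $(\rho,\xi^j)$, because $H/2>2\varepsilon_{T_0}$. The first round that is unsafe in that game is therefore safe in the game $(\rho,\xi)$, and so it has $\phi_j(x_1)>0$. Hence
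\[
\Pr\nolimits_{\rho,\xi}\{F_j\}\le2\Pr\nolimits_{\rho,\xi^j}\{\zeta<\infty,\ \phi_j(x_1(\zeta))>0\},
\]
where $\zeta$ on the right refers to the game $(\rho,\xi^j)$. The vectors $\xi^j$ and $\xi$ have the same law, and at most two $\phi_j$ are positive at any point. Averaging over the games and summing over $j$ shows that $\bigcup_jF_j$ has probability at most $0.04$.

\emph{Step 4: the contradiction.} With probability at least $0.93$, all rounds are safe, \eqref{eq:few} holds, and no $F_j$ occurs. On this event, every node $j$ visited in $[T_0,T_1]$ belongs to $\cK(t_j)\subset\cK(T_1)$. If such a node is not in $\cK(T_0)$, then $L_j$ changed between $T_0$ and $t_j$. So some round in $[T_0,t_j)$ had $\phi_j(x_1)>0$, and that round visited $j-1$ or $j+1$. Repeating this argument, every visited node is joined to $\cK(T_0)$ by a chain of at most $k_1$ adjacent nodes.

Round $T_1$ is safe and $\varepsilon_{T_1}<\eta$, so $|x_1(T_1)-\rho|\le\eta\le\ell$. Thus the event
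\[
F=\big\{|\cK(T_0)|\le k_0,\ \text{ and }|\rho-j\ell|\le(k_1+1)\ell\text{ for some }j\in\cK(T_0)\big\}
\]
occurs together with $\zeta>T_0$ with probability at least $0.93$. Under $\Pr_{0,\xi}$, however, the set $\cK(T_0)$ is independent of the uniform variable $\rho$. Averaging \eqref{eq:hide} over the games gives
\[
0.93\le2k_0(k_1+1)\ell+o(1)=O\big(T_0^{0.02+0.07-0.117}\big)+o(1),
\]
which is false for large $T_0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

In smooth games with convex coupling constraints, monotonicity is enough for payoff-based play to converge almost surely to a variational equilibrium. With noisy observations, the optimal expected gap has order $t^{-1/4}$, and the optimal mean squared error under strong monotonicity has order $t^{-1/2}$. No algorithm can guarantee the first rate in all rounds at once.

Several questions remain open. We have not determined the best time-uniform exponent or the best dependence on the dimension. We do not know whether the shared number $\theta$ is needed for assertion 2) of Theorem~\ref{th:main}. Our lower bounds rely on noise and do not exclude faster rates with exact observations. Finally, the played actions always satisfy the local constraints, but they satisfy the coupling constraints only up to the gap.

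\appendix
\section{Appendix}
\subsection{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
A continuous mapping on a nonempty compact convex set has a solution to its variational inequality \cite[Corollary~2.2.5]{FP}. So there is a variational equilibrium $a^*$. It minimizes $\ip{M(a^*)}{\cdot}$ over $\cQ$. By Assumption~\ref{as:slater}, this convex program has a Lagrange multiplier $\lambda^*$ for the constraints $g\le0$, and then $(a^*,\lambda^*)\in\cS$.

Now let $\omega=1$, $p=(a,\lambda)$, and $v\in\cT(p)$, where $Z=A\times\R^n_+$ is also allowed. Take $z=(a',0)$ in \eqref{eq:T} and use convexity of $g$. For every $a'\in A$,
\[
\ip{M(a)}{a-a'}-\ip{\lambda}{g(a')}\le\|v\|(\operatorname{diam}A+\|\lambda\|).
\]
Suppose that $\|v\|\le\epsilon_0/2$. The choice $a'=\bar a$ gives $\|\lambda\|\le C_1$ for a constant $C_1$. The choices $a'\in\cQ$ then give $\ip{M(a)}{a-a'}\le C\|v\|$. Put $\Lambda_0=C_1+1$. If $\Lambda\ge\Lambda_0$, we may take for $z$ in \eqref{eq:T} the point $p$ with $\lambda_j$ increased by one, which gives $g_j(a)\le\|v\|$. Hence $\Gap(a)\le C\|v\|$. This also holds when $\|v\|>\epsilon_0/2$, because $\Gap$ is bounded on $A$.

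Taking $Z=A\times\R^n_+$ and $v=0$ completes assertion 1). For assertion 2), take $p=Py$ and $v=2(y-Py)$, and note that $\Gap$ is Lipschitz on $A$.
\end{proof}

\subsection{Supporting Theorems}\label{app:support}

The operator $\cT$ is the sum of a continuous monotone mapping on $Z$ and the normal cone of $Z$, expressed in the inner product $\ip{\cdot}{\cdot}_\omega$. It is therefore maximal monotone, and the following result applies \cite{Rock}.

\begin{theorem}
The resolvent $P_\tau=(I+\cT/(2\tau))^{-1}$ is defined everywhere and single-valued. For all $c,c'$,
\[
\|P_\tau c-P_\tau c'\|_\omega^2+\|(c-P_\tau c)-(c'-P_\tau c')\|_\omega^2\le\|c-c'\|_\omega^2.
\]
\end{theorem}

Taking $c'=z^*$ gives \eqref{eq:fejer}. If $v\in\cT(p)$, then $p=P_\tau(p+v/(2\tau))$, so $\|p-P_\tau p\|_\omega\le\|v\|_\omega/(2\tau)$. Since $I-P_\tau$ is nonexpansive, \eqref{eq:res} follows.

Every compact convex set with nonempty interior has a self-concordant barrier \cite{NN}. We use the following properties from \cite[Chapter~4]{Nes}.

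\begin{theorem}\label{th:barrier}
Let $h$ be a self-concordant barrier with parameter $\vartheta$ for such a set $A$, and let $a$ be interior to $A$.
\begin{itemize}
\item[1)] If $\ip{\nabla^2h(a)u}{u}<1$, then $a+u$ is interior to $A$.
\item[2)] $\ip{\nabla^2h(a)^{-1}\nabla h(a)}{\nabla h(a)}\le\vartheta$, and $\ip{\nabla h(a)}{a'-a}\le\vartheta$ for all $a'\in A$.
\item[3)] The function $\exp(-h/\vartheta)$ is concave.
\item[4)] Let $F$ be $h$ plus a convex quadratic, and let $\delta=\ip{\nabla^2F(a)^{-1}\nabla F(a)}{\nabla F(a)}^{1/2}$ be its Newton decrement at $a$. If $\delta\le1/2$, then $F(a)-\min F\le-\delta-\log(1-\delta)\le\delta^2$.
\end{itemize}
\end{theorem}

For interior points $a,a'$, the tangent inequality for the concave function in 3) reads
\begin{equation}\label{eq:exp}
\exp\big((h(a)-h(a'))/\vartheta\big)\le1+\ip{\nabla h(a)}{a-a'}/\vartheta.
\end{equation}
With $r=(h(a)-h(a'))/\vartheta$, the right side equals $1+r+D_h(a',a)/\vartheta$. Since $\exp(r)\ge1+r+r^2/2$ for $r\ge0$, we conclude that
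\begin{equation}\label{eq:sqrt}
h(a)-h(a')\le\sqrt{2\vartheta D_h(a',a)}.
\end{equation}

\end{document}
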